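\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\head}[1]{\bigskip\centerline{\it #1}\nobreak\medskip}

\title{The Smallest 3d TQFTs with a Given\\ One-Form Symmetry and Anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We ask how few lines a 3d topological quantum field theory (TQFT) can have, given its one-form symmetry and anomaly. For a $\Z_N$ symmetry whose anomaly $p$ is coprime to $N$, the factorization theorem of Hsin, Lam and Seiberg gives the answer $N$. We solve the problem for all $N$ and $p$. The minimum is $N\gcd(N,p)$, or three quarters of this when $N\equiv p\equiv2$ mod 4, and we list all the theories that attain it. We also find the minimum for spin TQFTs. For an arbitrary finite Abelian group $A$ with an arbitrary anomaly, let $R$ be the subgroup that braids trivially with $A$. The smallest Abelian theory has $|A||R|$ lines. We show that the true minimum is $|A|$ times a factor bounded above and below by powers of the \emph{exponent} of $R$. We compute it exactly whenever $R$ is cyclic, or has square-free exponent and at most three generators. For example, an anomaly free $\Z_2\times\Z_2$ symmetry requires 11 lines. In this example no theory minimizes both the number of lines and the total quantum dimension.
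\end{abstract}

\tableofcontents

\section{Introduction and Summary}

\head{Minimal theories}

A one-form symmetry \cite{GKSW} of a 3d TQFT is a group $A$ of Abelian lines. Its anomaly is the function $h:A\to\Q/\Z$ that gives their spins. For $A=\Z_N$ the generator has spin $p/2N$, with $pN$ even. Hsin, Lam and Seiberg \cite{HLS} showed that for $\gcd(N,p)=1$ the symmetry lines form a TQFT $\mathcal A^{N,p}$, which is a factor of every theory with that symmetry and anomaly. It is therefore the unique smallest such theory. They also extended this statement to every $A$ with nondegenerate braiding.

When the braiding is degenerate, the symmetry lines are not a TQFT by themselves and other lines must be present. We would like to know how many. Write $|\T|$ for the number of lines of $\T$, which is also its ground state degeneracy on the torus, and define
\begin{equation}
n(A,h)=\min\big\{\,|\T|\ :\ \T\text{ contains }A\text{ as a group of distinct lines with spins }h\,\big\}.
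\end{equation}
The minimum is over all unitary non-spin TQFTs, Abelian or not.

The degeneracy is measured by the \emph{radical} $R\subset A$, the subgroup of lines that braid trivially with all of $A$. We write
\begin{equation}
L=|R|,\qquad K=|A|/L,\qquad R\cong\Z_{L_1}\times\Z_{L_2}\times\cdots\quad\text{with }L_{i+1}\mid L_i ,
\end{equation}
so $L_1$ is the exponent of $R$. The lines in $R$ are bosons or fermions, and $f=h|_R$ is a homomorphism to $\{0,\frac12\}$. For $A=\Z_N$ the radical is cyclic with $L=\gcd(N,p)$, and $f\ne0$ exactly when $pN/L^2$ is odd.

\head{Earlier work}

The size of a TQFT can also be measured by its total quantum dimension $\D$. The two measures were compared in \cite{MCS}. M\"uger's bound \cite{Muger} gives $\D^2\ge|A|L$. This bounds the number of lines of an Abelian theory, but not of a non-Abelian one, for which $|\T|<\D^2$.

The work closest to ours is that of Cheng, Musser, Raz, Seiberg and Senthil \cite{CMRSS}. They found the theories with the fewest lines at a given Hall conductivity. Their minimal single-layer theories have a cyclic symmetry with $L=1$ or $L=2$, and for $L=2$ they found that Pfaffian-like theories save a factor of $\frac34$. They also constructed minimal modular extensions for cyclic symmetries. They observed that in all their examples a theory with the fewest lines also has the smallest $\D$.

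For general $(A,h)$, an Abelian realization with $|A|^2$ lines appears in \cite{HLS,CS}. Divisibility constraints on the ground state degeneracy were derived in \cite{AT}, and lower bounds on the number of lines of odd-dimensional theories in \cite{CP}. To our knowledge, $n(A,h)$ was not known for general $(N,p)$, and its order of growth was not known for general $A$.

\head{Outline and summary of new results}

In Section 2 we derive a reciprocity between the charges of lines and their stabilizers under fusion with $A$. All our lower bounds come from it. We also show that
\begin{equation}\label{reduction}
n(A,h)=K\,n(R,f).
\end{equation}

In Section 3 we prove that for every $(A,h)$ with cyclic radical
\begin{equation}\label{cyclic}
n(A,h)=\begin{cases}\frac34|A|L& f\neq0\text{ and }L\equiv2\bmod4,\\[2pt] |A|L&\text{otherwise.}\end{cases}
\end{equation}
This includes every anomaly of $\Z_N$, for which the first case is $N\equiv p\equiv2$ mod 4. We find all the $\Z_N$ theories that attain the minimum. There are $L$ of them if $f=0$, $2L$ if $f\ne0$ and $4\mid L$, and $4L$ in the remaining case. For spin TQFTs, with lines counted modulo the transparent fermion, the minimum is $|A|L$ for odd $L$ and $\frac34|A|L$ for even $L$.

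In Section 4 we prove that for every finite Abelian group and every anomaly
\begin{equation}\label{general}
\tfrac34\,|A|\,L_1\ \le\ n(A,h)\ \le\ 2\,|A|\,L_1L_2L_3 .
\end{equation}
The factors $\frac34$ and $2$ can be dropped when $f=0$. By comparison, the smallest Abelian theory has $|A|\prod_iL_i$ lines, with the product taken over \emph{all} $i$. For instance, an anomaly free $\Z_2^r$ symmetry needs $4^r$ lines in an Abelian theory, while its true minimum lies between $3\cdot2^r-2$ and $7\cdot2^r$. When $R$ has two generators, the factor $L_2$ in \eqref{general} can be replaced by the number of divisors of $L_2$.

In Section 5 we take $R=\prod_\ell\Z_\ell^{r_\ell}$, with $\ell$ running over primes and $r_\ell\le3$. For every anomaly we prove that
\begin{equation}\label{exact}
n(A,h)=K\prod_{\ell\mid L}\nu_\ell,\qquad
\begin{array}{c|ccc}
\nu_\ell& r_\ell=1&r_\ell=2&r_\ell=3\\ \hline
\ell\text{ odd, or }f=0&\ell^2&\ell^3+\ell^2-1&\ell^4+\ell^3-\ell\\
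\ell=2\text{ and }f\ne0&3&9&22
\end{array}
\end{equation}
We also show that the pattern observed in \cite{CMRSS} does not extend to general one-form symmetries. For an anomaly free $\Z_\ell\times\Z_\ell$, no theory minimizes both $|\T|$ and $\D$.

For the radicals not covered by \eqref{cyclic} or \eqref{exact} we have bounds but not the exact value. Appendix A constructs an Abelian theory with $|A|L$ lines for every $(A,h)$.

\section{One-form symmetries and the number of lines}

\subsection{Conventions and standard facts}\label{facts}

By a TQFT we mean a unitary modular tensor category, so we ignore invertible factors such as $(E_8)_1$. Lines are simple objects. We write the group law of $A$ additively, denote the fusion of $a\in A$ with a line $x$ by $ax$, and set $\e(t)=e^{2\pi it}$. Spins are taken modulo one.

For each line $x$, the function $\chi_x(a)=h(ax)-h(a)-h(x)$ is a homomorphism $A\to\Q/\Z$. For $a'\in A$ we write $\chi_{a'}(a)=b(a,a')$. Then $b(a,a)=2h(a)$ and $\chi_{ax}=\chi_x+b(a,\cdot)$. The $S$ matrix is symmetric and unitary, with $S_{1x}=d_x/\D$, and it obeys \cite{SY}
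\begin{equation}\label{simplecurrent}
S_{ax,y}=\e(-\chi_y(a))\,S_{x,y}.
\end{equation}

Let $G=\Hom(R,\Q/\Z)$. Note that $f\in G$ and $2f=0$. We call $g_x=\chi_x|_R\in G$ the \emph{charge} of $x$. For $0\ne r\in R$, the rows $1$ and $r$ of $S$ are orthogonal, so $\sum_xd_x^2\,\e(g_x(r))=0$. Hence
\begin{equation}\label{equaldim}
\sum_{x:\ g_x=g}d_x^2=\D^2/L\qquad\text{for every }g\in G .
\end{equation}
The lines of $A$ have charge zero, so this implies $\D^2\ge|A|L$.

We use three further standard results.
\begin{itemize}
\item Abelian TQFTs correspond to finite Abelian groups with a nondegenerate quadratic form $h$ \cite{DGNO}.
\item A set of lines closed under fusion equals its double centralizer, where the centralizer consists of the lines that braid trivially with the set. If the set is itself a TQFT, it is a tensor factor \cite{Muger}.
\item A group $W$ of Abelian lines of integer spin can be gauged, and the result $\T/W$ is a TQFT \cite{MS,DGNO}. We need only the cases where $W$ acts freely on the lines or has prime order. The lines of $\T/W$ then come from the $W$-orbits of $W$-neutral lines, and they inherit their spins. A free orbit gives one line, and a fixed line gives $|W|$ copies. The dual zero-form symmetry fixes the former and permutes the copies transitively.
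\end{itemize}

\subsection{A reciprocity between charges and stabilizers}\label{reciprocity}

Let $O$ be an orbit of lines under fusion with $A$. All its lines have the same charge $g_O$. If $ax=x$ then $b(a,\cdot)=0$, so the stabilizer of $O$ lies in $R$. Let $H_O\subset G$ be the group of characters that vanish on the stabilizer. For $a$ in the stabilizer we also have $h(a)+\chi_x(a)=0$. Therefore
\begin{equation}\label{orbit}
|O|=K|H_O|,\qquad g_O+f\in H_O .
\end{equation}
Define
\begin{equation}\label{Cdef}
C(g,k)=\#\{O:\ g_O=g,\ k\in H_O\},\qquad\text{so that}\qquad|\T|=K\sum_{g,k\in G}C(g,k).
\end{equation}
We claim that
\begin{equation}\label{sym}
C(g,k)=C(k,g).
\end{equation}

The proof conjugates a torus trace by $S$, as in the counting of symmetry defects in \cite{BBCW,Bischoff}. Let $X_a|x\rangle=|ax\rangle$ and $Z_a|x\rangle=\e(\chi_x(a))|x\rangle$. Equation \eqref{simplecurrent} and its transpose say that
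\begin{equation}\label{conj}
SX_aS^{-1}=Z_{-a},\qquad SZ_aS^{-1}=X_a .
\end{equation}
So $F(a,a')=\Tr X_aZ_{a'}$ satisfies $F(-a,a')=F(a',a)$. Since $a$ and $-a$ fix the same lines, $F(-a,a')=F(a,a')$, and $F$ is symmetric. For $a,a'\in R$ we evaluate the trace orbit by orbit. The sum $K\sum_{k\in H_O}\e(k(a))$ equals $|O|$ if $a$ stabilizes $O$ and vanishes otherwise. Thus
\begin{equation}
F(a,a')=K\sum_{g,k}C(g,k)\,\e\big(k(a)+g(a')\big),
\end{equation}
and \eqref{sym} follows by Fourier inversion.

Set $(u,v)=(g+f,k+f)$. By \eqref{orbit}, $C$ is invariant under $(u,v)\to(u,u+v)$. By \eqref{sym}, it is invariant under $u\leftrightarrow v$. Hence
\begin{equation}\label{GL2}
C\text{ is invariant under }GL(2,\Z)\text{ acting on }(g+f,\,k+f).
\end{equation}
Finally, the orbit of the trivial line has charge zero and $H=G$, so
\begin{equation}\label{vacuum}
C(g,0)=C(0,g)\ge1\qquad\text{for every }g\in G.
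\end{equation}

\subsection{Reduction to the radical}

Here we prove \eqref{reduction}, using the stack-and-gauge operation of \cite{HLS,LKW}. Suppose a group $W$ of Abelian bosons acts freely on the lines of a theory. By \eqref{conj}, $\Tr Z_w=\Tr X_w=0$ for $w\neq0$, so a fraction $1/|W|$ of the lines is neutral. Gauging $W$ therefore divides the number of lines by $|W|^2$.

Let $\M\supset A$ be the Abelian theory with $|A|L$ lines from Appendix A, and let $\overline\M$ be its orientation reversal. If $\T$ contains $(A,h)$, the diagonal $A$ in $\T\otimes\overline\M$ consists of bosons and acts freely. The lines $(r,0)$ with $r\in R$ survive the gauging and remain distinct. So $(\T\otimes\overline\M)/A$ contains $(R,f)$ and has $|\T|/K$ lines.

Conversely, let $W\subset R$ be any subgroup and let $\T'$ contain $(W,f|_W)$. Since $2f=0$, we can gauge the diagonal $W$ in $\T'\otimes\M$. The lines of $A\subset\M$ survive and remain distinct, so
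\begin{equation}\label{stack}
n(A,h)\le\left|\frac{\T'\otimes\M}{W}\right|=\frac{|A|L}{|W|^2}\,|\T'| .
\end{equation}
Taking $W=R$ completes the proof of \eqref{reduction}.

\section{$\Z_N$ symmetries with arbitrary anomaly}

In this section $R$ is cyclic, so $G\cong\Z_L$. We call the case with $f\ne0$ and $L\equiv2$ mod 4 \emph{exceptional}.

\subsection{The minimal number of lines}

Suppose we are not in the exceptional case, and let $g$ generate $G$. Either $f=0$ or $4\mid L$, so $g+f$ also generates $G$. By \eqref{vacuum} there is an orbit of charge $g$, and by \eqref{orbit} it has $H=G$. Hence $C(k,g)=C(g,k)\ge1$ for every $k$. In other words, each of the $L$ charges is carried by an orbit with $H=G$. Such an orbit has $|A|$ lines, so $|\T|\ge|A|L$. The theory $\M$ attains this bound.

In the exceptional case $G=\langle f\rangle\times\langle t\rangle$, where $t$ has odd order $L/2$. An orbit of charge $t$ has $H=G$, so $C(k,t)\ge1$ for every $k$. Thus each charge $k$ is carried by an orbit with $H\supset\langle t,k+f\rangle$. This orbit has $|A|$ lines if $k\in\langle t\rangle$, and at least $|A|/2$ lines otherwise. Summing over $k$ gives $|\T|\ge\frac34|A|L$.

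To attain this bound, note that the element $\epsilon\in R$ of order two is a fermion. We show in Appendix A that $f$ extends to a character of $A$ of order two. Its kernel $A_1$ satisfies $A=A_1\times\langle\epsilon\rangle$, and the radical of $A_1$ has order $L/2$. The Abelian theory of Appendix A for $A_1$ has $|A|L/4$ lines. Its product with the Ising theory contains $A$ and has $\frac34|A|L$ lines. This proves \eqref{cyclic}.

\subsection{The minimal theories}

A theory that attains the bound has exactly one orbit of each charge, of the size just found. The orbit of charge zero is $A$. By \eqref{equaldim}, every orbit then has $\sum d_x^2=|A|$, so an orbit with $|A|$ lines consists of Abelian lines. Outside the exceptional case, the minimal theories are therefore precisely the Abelian theories with $|A|L$ lines that contain $A$.

In the exceptional case, the lines with charge in $\langle t\rangle$ form a group $\M_0$, in which $A$ has odd index. Thus $\M_0=\M_1\times\langle\epsilon\rangle$, where $\M_1$ is generated by $A_1$ and the elements of odd order. Since $\M_0$ is the centralizer of $\epsilon$, its radical is $\langle\epsilon\rangle$. So $\M_1$ is a TQFT and it factors out. The other factor has three lines, has $\D^2=4$ and contains $\epsilon$. It is one of the eight Ising-type theories \cite{Kitaev,DGNO}, and hence
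\begin{equation}\label{ising}
\T=\M_1\otimes Spin(2j+1)_1,\qquad j=0,\dots,7,
\end{equation}
where $\M_1$ is a minimal theory for $A_1$.

Let us make the list explicit for $A=\Z_N$ with generator $a$. We count theories up to isomorphisms that preserve $a$, and begin with the non-exceptional case. Choose a line $m$ with $b(a,m)=1/N$. It is unique up to the centralizer of $A$, which has $L$ elements and so equals $R$. The charge of $m$ generates $G$, so the theory is generated by $a$ and $m$, with
\begin{equation}
Na=0,\qquad Lm=sa,\qquad h(ia+jm)=\frac{pi^2}{2N}+\frac{ij}{N}+\mu j^2 .
\end{equation}
By the computation leading to \eqref{solve}, the data $s\in\Z_N$ and $\mu\in\Q/\Z$ define a TQFT if and only if
\begin{equation}\label{list}
sp\equiv L\bmod N,\qquad 2L\mu=\frac sN,\qquad \delta\equiv L^2\mu-\frac{ps^2}{2N}=0 .
\end{equation}
The first two equations have $2L^2$ solutions, and they imply $2\delta=0$. The two shifts
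\begin{equation}
(s,\mu)\to\Big(s+\frac NL,\ \mu+\frac1{2L^2}\Big),\qquad (s,\mu)\to\Big(s,\ \mu+\frac1{2L}\Big)
\end{equation}
together act transitively on these solutions. If $f=0$, the first shift changes $\delta$ by $\frac12$, so \eqref{list} has $L^2$ solutions. If $f\ne0$, then $L$ is even and neither shift changes $\delta$. A solution exists by Appendix A, so in this case there are $2L^2$.

Replacing $m$ by $m+r$ with $r\in R$ keeps $s$ and shifts $\mu$ by $(g_m+f)(r)$. This action is free, because $g_m+f$ generates $G$. We find $L$ minimal theories for $f=0$, and $2L$ for $f\neq0$ and $4\mid L$. In the exceptional case $A_1=\Z_{N/2}$, and $\M_1$ in \eqref{ising} is the group of Abelian lines of odd order. The factorization is then unique, and there are $8\cdot L/2=4L$ theories.

\head{Examples}

For $L=1$ we recover the single theory $\mathcal A^{N,p}$. For $(N,p)=(2,0)$ we get the two $\Z_2$ gauge theories, and for $(N,p)=(4,2)$ we get $\mathcal A^{8,1}$ and $\mathcal A^{8,5}$.

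It is argued in \cite{HLS} that in 4d $SU(N)$ gauge theory, an interface across which $\theta$ changes by $2\pi k$ carries a TQFT with a faithful $\Z_N$ symmetry and $p=k(N-1)$. Whichever TQFT the dynamics selects, it has at least $N\gcd(N,k)$ lines, or three quarters of this when $N\equiv k\equiv2$ mod 4. No stronger bound follows from the one-form symmetry and its anomaly.

\subsection{Spin TQFTs}

Now let $\T$ be a spin TQFT, that is, a unitary super-modular category with transparent fermion $\psi\notin A$. We count the pairs $\{x,\psi x\}$. The $S$ matrix reduced to these pairs is symmetric and invertible \cite{sixteen}, and it obeys \eqref{simplecurrent}. So \eqref{Cdef}, \eqref{sym} and \eqref{vacuum} hold for orbits of pairs. The only change is that an element of the stabilizer may take $x$ to $\psi x$. The second statement in \eqref{orbit} is then weakened to $2g_O\in H_O$.

Let $g$ generate $G$. For $k\in2G$ we have $C(k,g)=C(g,k)\ge1$, and hence $C(k,k')\ge1$ for all $k'$. By symmetry, $C\ge1$ whenever one of its arguments is in $2G$. This gives at least $|A|L$ pairs for odd $L$ and at least $\frac34|A|L$ for even $L$.

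For odd $L$ the bound is attained by $\M\otimes\{1,\psi\}$. For even $L$, let $r\in R$ have order two and let $\varepsilon$ be the Ising fermion. In $\M\otimes\text{Ising}\otimes\{1,\psi\}$, gauge whichever of $r\varepsilon$ and $r\varepsilon\psi$ is a boson. Half of the lines are neutral, the action is free, and $A$ survives. This leaves $\frac34|A|L$ pairs.

\section{General one-form symmetries}

\subsection{A lower bound}

Define
\begin{equation}
c(G,f)=\#\{(u,v)\in G^2:\ iu+jv=f\text{ for some coprime integers }i,j\}.
\end{equation}
Each such pair is mapped by $SL(2,\Z)$ to one with $v=f$, that is, with $k=0$. So \eqref{GL2} and \eqref{vacuum} give
\begin{equation}\label{lower}
n(A,h)\ge K\,c(G,f).
\end{equation}
For $G=\Z_\ell^r$ with $\ell$ prime and $f=0$, the pairs counted are the linearly dependent ones. For $G=\Z_2^r$ and $f\ne0$, they are those with $f\in\{u,v,u+v\}$. Thus
\begin{equation}\label{cvalues}
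c(\Z_\ell^r,0)=\ell^{r+1}+\ell^r-\ell,\qquad c(\Z_2^r,f\ne0)=3(2^r-1).
\end{equation}

In general, write $G=\Z_{L_1}\times G'$ and $f=(f_1,f')$. By Euclid's algorithm, a pair $(u_1,v_1)$ in $\Z_{L_1}$ is equivalent to a pair $(w,0)$. It therefore solves $iu_1+jv_1=f_1$ for some coprime $i,j$ as soon as $f_1\in\langle u_1,v_1\rangle$. This always holds if $f_1=0$. If $f_1$ has order two, it fails only when $u_1$ and $v_1$ both have odd order, which happens for at most a quarter of the pairs. For given coprime $i,j$, the equation $iu'+jv'=f'$ has $|G'|$ solutions. Hence $c(G,f)\ge\frac34LL_1$, and $c(G,0)\ge LL_1$. This proves the lower bound in \eqref{general}.

\subsection{An upper bound from twisted gauge theories}

We apply \eqref{stack} with $W=\ker f$. This subgroup has index at most two in $R$, and its invariant factors divide those of $R$. It is therefore enough to construct, for any $G=\prod_i\Z_{L_i}$, a theory with anomaly free symmetry $\Hom(G,\Q/\Z)$ and at most $|G|L_1L_2L_3$ lines.

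We use Dijkgraaf--Witten theories with gauge group $G$ \cite{DW,dWP}, whose Wilson lines generate this symmetry. Every alternating trilinear form $\Omega\in\Hom(\Lambda^3G,\Q/\Z)$ is the antisymmetrization of a 3-cocycle $\sum_{i<j<m}c_{ijm}\,g_ig'_jg''_m/L_m$. The lines of flux $g$ are the irreducible projective representations of $G$ with commutator $\Omega(g,\cdot,\cdot)$. Their number is the order of the radical of this commutator. So the theory has
\begin{equation}\label{DWcount}
n_\Omega=\#\{(g,g'):\ \Omega(g,g',\cdot)=0\}=\frac1{|G|}\sum_{g,g',g''}\e\big(\Omega(g,g',g'')\big)
\end{equation}
lines. The average of $n_\Omega$ over all $\Omega$ is $|G|^2P(G)$, where $P(G)$ is the probability that three uniformly random elements satisfy $g\wedge g'\wedge g''=0$. Some $\Omega$ does at least as well as the average.

The probability factorizes over primes, so take $L_i=\ell^{k_i}$. If the wedge product vanishes, the three elements are linearly dependent in $G/\ell G$. Up to scale there are $\ell^2+\ell+1$ possible linear relations. Each of them is turned into the relation $g''\in\ell G$ by an element of $SL(3,\Z)$, which preserves both the distribution and the wedge product.

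The event $g''\in\ell G$ has probability $|\ell G|/|G|$. Conditioned on it, we may write $g''=\ell y$ with $y$ uniform in $G$. The components of $g\wedge g'\wedge y$ are the $3\times3$ minors with columns $i<j<m$, taken modulo $L_m$. So $\ell\,g\wedge g'\wedge y$ vanishes exactly when the wedge product of the images in $\prod_{k_i\ge1}\Z_{L_i/\ell}\cong\ell G$ vanishes. Therefore
\begin{equation}
|G|\,P(G)\le(\ell^2+\ell+1)\,|\ell G|\,P(\ell G).
\end{equation}
We iterate $k_3$ times and use $P\le1$ and $|\ell^{k_3}G|=L_1L_2/L_3^2$. The result is
\begin{equation}
|G|\,P(G)\le L_1L_2\Big(1+\frac1\ell+\frac1{\ell^2}\Big)^{k_3}\le L_1L_2L_3 .
\end{equation}
This proves the upper bound in \eqref{general}. For $G=\Z_2^r$ the middle expression is at most 7.

\head{A family that approaches the lower bound}

For $G=\Z_\ell^d$, minimizing \eqref{DWcount} means finding a trilinear form with few singular lines in the sense of \cite{DS}. Suppose a form $\Omega_d$ on $\Z_\ell^d$ gives $n_d$ lines. Identify $\Z_\ell^d$ with the field $\mathbb F=\mathbb F_{\ell^d}$. For vectors $g=(x,y,z)\in\mathbb F^3$ define
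\begin{equation}
\Omega_{3d}(g,g',g'')=\Omega_d(x,x',x'')+\frac1\ell\Tr_{\mathbb F/\mathbb F_\ell}\det(g,g',g'').
\end{equation}
The condition $\Omega_{3d}(g,g',\cdot)=0$ reads
\begin{equation}
xy'=yx',\qquad xz'=zx',\qquad \Omega_d(x,x',\cdot)+\tfrac1\ell\Tr\big((yz'-zy')\,\cdot\,\big)=0 .
\end{equation}
If $x\neq0$, then $g'=(x'/x)g$ and the last equation becomes $\Omega_d(x,x',\cdot)=0$. This gives $\ell^{2d}(n_d-\ell^d)$ pairs. If $x=0$ and $g\ne0$, the solutions are $g'\in\mathbb Fg$, which gives $(\ell^{2d}-1)\ell^d$ pairs. The case $g=0$ gives $\ell^{3d}$ pairs. Hence $n_{3d}=\ell^{2d}n_d+\ell^{3d}-\ell^d$. Starting from $n_1=\ell^2$ we get
\begin{equation}\label{tower}
n_3=\ell^4+\ell^3-\ell,\qquad n_r\le\ell^{r+1}+j\,\ell^r\quad\text{for }r=3^j .
\end{equation}
So the bound \eqref{lower} is attained for $\Z_\ell^3$ with $f=0$, and it is asymptotically sharp at large $\ell$ for every $r=3^j$.

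\subsection{Radicals with two generators}

If $G=\Z_{L_1}\times\Z_{L_2}$, then $\Lambda^3G=0$ and all the Dijkgraaf--Witten theories are Abelian. We can do better by gauging a zero-form symmetry $G$ of $SU(N)_1$, with $N=L_2$. Map $G$ onto the subgroup $\Z_N^2\subset PSU(N)$ generated by the clock and shift matrices. Let $w\in H^2(G,\Z_N)$ be the class of the resulting central extension $\Gamma$ of $G$. We let $G$ act on $SU(N)_1$ without permuting lines, with fractionalization class $w$.

The obstruction to gauging is the Pontryagin square of $w$ with respect to the spins (see \cite[Section 8.7]{ENO} and \cite[Proposition 8]{CGPW}). Here it is $\frac{N-1}{2N}\mathcal P(w)\in H^4(G,\Q/\Z)$. On a closed oriented 4-manifold this class integrates to the instanton number of the associated $PSU(N)$ bundle, up to sign and modulo one \cite{Woodward,GKKS}. Our bundles are flat, so the integral is zero. Every class in $H_4(G,\Z)$ is represented by such a manifold, and hence the obstruction vanishes.

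The symmetry defects are invertible and form the group $\Gamma$, on which $G$ acts by conjugation. A line of the gauged theory is an orbit of defects together with an irreducible projective representation of its stabilizer \cite{BBCW,CGPW}. The Wilson lines of $G$ generate the one-form symmetry, and the charge of a line is its flux.

Suppose the image of $g$ in $\Z_N^2$ has order $t$. The commutator in $\Gamma$ is the determinant on $\Z_N^2$. So the $N$ defects of flux $g$ form $N/t$ orbits with stabilizers of order $|G|/t$, and they give at most $N|G|/t^2$ lines. There are at most $t^2|G|/N^2$ such elements $g$. Summing over $t\mid N$ gives at most $\tau(L_2)L_1|G|$ lines, where $\tau$ counts divisors. With \eqref{stack} we obtain
\begin{equation}
n(A,h)\le2\,\tau(L_2)\,|A|\,L_1\qquad\text{when }L_3=1 .
\end{equation}

For $G=\Z_\ell^2$ we can count exactly. Each nonzero flux $g$ has one orbit of defects, with stabilizer $\langle g\rangle$. It gives $\ell$ lines, which form one orbit of the one-form symmetry. Each of the $\ell$ lines of $SU(\ell)_1$ gives an orbit of $\ell^2$ lines if its projective class is trivial, and a single line otherwise. Since $C(0,g)=C(g,0)=1$, only the trivial line is of the first kind. The total is
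\begin{equation}\label{ranktwo}
(\ell^2-1)\ell+\ell^2+(\ell-1)=\ell^3+\ell^2-1 .
\end{equation}

\section{Exact results for non-cyclic radicals}

In this section we prove \eqref{exact}. By \eqref{reduction} we may take $A=R$.

For the upper bound we take a product over primes. The first row of the table is realized by $\Z_\ell$ gauge theory, by \eqref{ranktwo} and by \eqref{tower}. In the second row all nonzero $f$ are related by automorphisms of $\Z_2^r$. It is realized by Ising, $\text{Ising}^2$ and $\text{Ising}^4/\Z_2$, where the $\Z_2$ is generated by the product of the four fermions. The last theory has $8$, $12$ and $2$ lines with zero, two and four spin fields respectively, and the first 8 form $\Z_2^3$. It remains to prove the lower bound.

\subsection{One prime at a time}

Fix a prime $\ell$ and write $G=G_\ell\times G'$, where $G_\ell=\Z_\ell^{r_\ell}$. Fix also $g',k'\in G'$. For $g,k\in G_\ell$ set
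\begin{equation}
C_\ell(g,k)=C(g+g',k+k'),\qquad m_g=C_\ell(g,0).
\end{equation}
We will find weights $\lambda_\ell(g)\ge0$, independent of $g'$ and $k'$, such that
\begin{equation}\label{local}
\sum_{g,k\in G_\ell}C_\ell(g,k)\ \ge\ \sum_{g\in G_\ell}\lambda_\ell(g)\,m_g,\qquad\sum_g\lambda_\ell(g)=\nu_\ell .
\end{equation}
Applying \eqref{local} to each prime in turn, and then \eqref{vacuum}, gives the required bound
\begin{equation}
|\T|\ge\sum_{g\in G}C(g,0)\prod_\ell\lambda_\ell(g_\ell)\ge\prod_\ell\nu_\ell .
\end{equation}

Each $H_O$ is the product of its parts in $G_\ell$ and $G'$. From now on we consider only the orbits whose charge has $G'$-component $g'$ and for which $k'\in H_O$. The symbols $g_O$, $H_O$ and $f$ will denote components in $G_\ell$. Then $C_\ell$ is given by the same formula \eqref{Cdef} as $C$.

The map $SL(2,\Z)\to\prod_{\ell\mid L}SL(2,\Z_\ell)$ is onto. So by \eqref{GL2}, $C_\ell$ is invariant under $SL(2,\Z_\ell)$ acting on $(g+f,k+f)$. Since $C_\ell(g,-k)=C_\ell(g,k)$, it is also symmetric. In particular, on each pair counted by $c(G_\ell,f)$ the function $C_\ell$ equals some $m_g$, where $g$ depends only on the pair. This proves \eqref{local} whenever $\nu_\ell=c(G_\ell,f)$. By \eqref{cvalues}, two entries of the table remain: $\Z_\ell^2$ with $f=0$, and $\Z_2^3$ with $f\neq0$.

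For these we also use the reciprocity in a partially gauged theory. Let $r\in R$ be a boson of order $\ell$. The theory $\widetilde\T=\T/\langle r\rangle$ has symmetry $R/\langle r\rangle$, and $G_\ell$ is replaced by $\widetilde G=\{g\in G_\ell:g(r)=0\}$. An orbit with charge in $\widetilde G$ behaves as follows.
\begin{itemize}
\item[(a)] If $H\not\subset\widetilde G$, it gives one orbit, with $\widetilde H=H\cap\widetilde G$.
\item[(b)] If $H\subset\widetilde G$, it gives either $\ell$ orbits with $\widetilde H=H$, or one orbit with $\widetilde H\supset H$ of index $\ell$.
\end{itemize}
Indeed, in case (a) the line $r$ acts freely, and the new stabilizer is the image of the old one. In case (b) each line $x$ splits into $\ell$ copies, which the stabilizer of $x$ permutes. This action commutes with the transitive action of the dual zero-form symmetry. Its orbits therefore have a common size, which must be $1$ or $\ell$. In both cases the charge and the $G'$-part of $H$ are unchanged, so our restriction on the orbits is preserved. The function $\widetilde C_\ell$ of $\widetilde\T$ is symmetric for the same reason as $C_\ell$.

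\subsection{The case $\Z_\ell\times\Z_\ell$ with $f=0$}

An orbit of charge $w\ne0$ has $H=\langle w\rangle$ or $H=G_\ell$. Let $t_w$ be the number of the second kind. Using $C_\ell(0,w)=m_w$ we have
\begin{equation}\label{total2}
\sum_{g,k}C_\ell(g,k)=m_0+\sum_{w\ne0}\big[(\ell+1)m_w+(\ell^2-\ell)t_w\big].
\end{equation}

To bound $m_0$, gauge the subgroup for which $\widetilde G=\langle w\rangle$. An orbit with $H=\langle w\rangle$ must split into $\ell$ orbits, because $\widetilde H$ cannot be larger than $\widetilde G$. So
\begin{equation}
\widetilde C_\ell(w,0)=\ell m_w-(\ell-1)t_w .
\end{equation}
Now consider $\widetilde C_\ell(0,w)$. A neutral orbit with $H=0$ or $H=G_\ell$ contributes at most one to it. A neutral orbit with $|H|=\ell$ contributes $\ell$ if $w\in H$ and zero otherwise. In each case the sum of its contributions over all $w\neq0$ is at most $\ell^2-1$. Since $\widetilde C_\ell(0,w)=\widetilde C_\ell(w,0)$, we get
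\begin{equation}\label{m0}
(\ell^2-1)\,m_0\ge\sum_{w\ne0}\big[\ell m_w-(\ell-1)t_w\big].
\end{equation}
When we substitute this into \eqref{total2}, the coefficient of $t_w$ stays positive. So \eqref{local} holds with $\lambda_\ell(0)=0$ and $\lambda_\ell(w)=\ell+1+\ell/(\ell^2-1)$. These weights sum to $\ell^3+\ell^2-1$.

\subsection{The case $\Z_2^3$ with $f\ne0$}

There are three nontrivial bosons $r$. Each has $\widetilde G=\{0,f,g,g+f\}$ for some $g$, and every $g\notin\{0,f\}$ lies in exactly one of these three groups. For $k\in\widetilde G$ let $s_r(k)=\sum_{k''}\widetilde C_2(k,k'')$. By symmetry, $s_r(k)$ is the number of orbits of $\widetilde\T$ with $k\in\widetilde H$. Every subgroup contains $0$, and one that contains both $g$ and $g+f$ contains $f$. Hence
\begin{equation}\label{sineq}
s_r(0)+s_r(f)\ge s_r(g)+s_r(g+f).
\end{equation}
By (a) and (b), an orbit of $\T$ of charge $k$ contributes $2|H|$ to $s_r(k)$ if $H\subset\widetilde G$, and $|H|/2$ otherwise.

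Sum \eqref{sineq} over $r$. On the left, an orbit of charge $0$ or $f$ contributes 12 if $f\in H$ and 6 if not. All neutral orbits have $f\in H$, so $m_f=C_2(0,f)=m_0$. The left side is therefore $18m_0+6C_2(f,f)$, which is six times the sum of $C_2$ over $\{0,f\}^2$. On the right, an orbit of charge $g\notin\{0,f\}$ contributes 4 if $H=\langle g+f\rangle$, and at least 2 if $H$ is larger. In both cases it contributes at least $6-|H|$.

We now keep three disjoint sets of terms in $\sum C_2$: those in $\{0,f\}^2$, the terms $C_2(0,g)=m_g$, and the terms $C_2(g,k)$, where $g\notin\{0,f\}$. Since $|H_O|\ge2$ for such charges,
\begin{equation}
\sum_{g,k}C_2(g,k)\ge\sum_{O:\ g_O\notin\{0,f\}}\Big(\frac{6-|H_O|}6+1+|H_O|\Big)\ge\frac{11}3\sum_{g\notin\{0,f\}}m_g .
\end{equation}
The six weights sum to 22. This completes the proof of \eqref{exact}.

\subsection{Fewest lines versus smallest quantum dimension}

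Let $A=\Z_\ell\times\Z_\ell$ be anomaly free. By \eqref{equaldim} the smallest dimension is $\D^2=\ell^4$, and it is attained exactly when $A$ is the only neutral orbit. In that case $m_0=1$ and $m_w=C(0,w)=1$. Then \eqref{m0} forces $t_w=1$ for every $w\ne0$, and \eqref{total2} gives $\ell^4$ lines. This exceeds the minimum $\ell^3+\ell^2-1$ for every prime $\ell$. So no theory is minimal in both senses.

For $\ell=2$, the theories of smallest dimension have $\D^2=16$ and 16 lines. The Chern--Simons theory $Spin(8)_2$ has an anomaly free $\Z_2\times\Z_2$ center symmetry and $\D^2=32$, and its 11 lines are the fewest possible.

\appendix
\section{An Abelian theory with $|A|L$ lines}

We show that every $(A,h)$ embeds in a nondegenerate quadratic group of order $|A||R|$. For cyclic symmetries, compare Appendix E of \cite{CMRSS}.

Let $\chi:A\to\Q/\Z$ be a character whose restriction to $R$ has order $t$. Then $t\chi$ vanishes on $R$, so $t\chi=b(a_0,\cdot)$ for some $a_0\in A$. In particular $t\chi(a_0)=2h(a_0)$. Adjoin a generator $m$ and set
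\begin{equation}
h(a+jm)=h(a)+j\chi(a)+j^2\mu .
\end{equation}
The element $tm-a_0$ braids trivially with $A$. It also braids trivially with $m$ and has zero spin if and only if
\begin{equation}\label{solve}
2\eta=\chi(a_0),\qquad t\eta=h(a_0),\qquad\text{where }\eta=t\mu .
\end{equation}
In that case $h$ descends to $A'=(A\oplus\Z m)/\langle tm-a_0\rangle$, which contains $A$ with index $t$. An element $a+jm$ of the radical of $A'$ braids trivially with $R$, so $t\mid j$ and the element lies in $A$. It follows that the radical of $A'$ is $R\cap\ker\chi$, which has index $t$ in $R$. The product $|A||R|$ is therefore unchanged.

It remains to solve \eqref{solve} for some $\chi$ with $t>1$ whenever $R\neq0$.

Suppose $f\ne0$. If $2a\in R$ then $h(2a)=4h(a)=b(a,2a)=0$, so $f$ vanishes on $R\cap2A$. Hence $f$ extends to a character $\chi$ of $A/2A$. We take this $\chi$, with $t=2$, $a_0=0$ and $\mu=0$.

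Suppose $f=0$, and choose any $\chi$ for which $t$ is prime. For odd $t$, pick $\eta$ with $2\eta=\chi(a_0)$. Then $t\eta-h(a_0)\in\{0,\frac12\}$, and we can make it zero by shifting $\eta$ by $\frac12$ if necessary. For $t=2$ we need $\chi(a_0)=h(a_0)$. The difference is $0$ or $\frac12$. If it is $\frac12$, we add to $a_0$ an element $r\in R$ with $\chi(r)=\frac12$, which does not change $h(a_0)$.

Repeating this step until the radical is trivial gives the theory $\M$.

\begin{thebibliography}{99}
\bibitem{GKSW} D.~Gaiotto, A.~Kapustin, N.~Seiberg and B.~Willett, \emph{Generalized global symmetries}, arXiv:1412.5148.
\bibitem{HLS} P.-S.~Hsin, H.~T.~Lam and N.~Seiberg, \emph{Comments on one-form global symmetries and their gauging in 3d and 4d}, arXiv:1812.04716.
\bibitem{MCS} S.~Musser, M.~Cheng and T.~Senthil, \emph{Fractionalization as an alternate to charge ordering in electronic insulators}, arXiv:2408.03984.
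\bibitem{Muger} M.~M\"uger, \emph{On the structure of modular categories}, arXiv:math/0201017.
\bibitem{CMRSS} M.~Cheng, S.~Musser, A.~Raz, N.~Seiberg and T.~Senthil, \emph{Ordering the topological order in the fractional quantum Hall effect}, arXiv:2505.14767.
\bibitem{CS} M.~Cheng and N.~Seiberg, \emph{Peeling off Abelian anyons and proliferation transitions}, arXiv:2610.04704.
\bibitem{AT} T.~Ando and R.~Thorngren, \emph{Anomalies of TQFTs coupled to parameter spaces and constraints on ground-state degeneracies}, arXiv:2610.42007.
\bibitem{CP} A.~Czenky and J.~Plavnik, \emph{On odd-dimensional modular tensor categories}, arXiv:2007.01477.
\bibitem{SY} A.~N.~Schellekens and S.~Yankielowicz, \emph{Simple currents, modular invariants and fixed points}, Int.\ J.\ Mod.\ Phys.\ A5 (1990) 2903.
\bibitem{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{On braided fusion categories I}, arXiv:0906.0620.
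\bibitem{MS} G.~Moore and N.~Seiberg, \emph{Taming the conformal zoo}, Phys.\ Lett.\ B220 (1989) 422.
\bibitem{BBCW} M.~Barkeshli, P.~Bonderson, M.~Cheng and Z.~Wang, \emph{Symmetry fractionalization, defects, and gauging of topological phases}, arXiv:1410.4540.
\bibitem{Bischoff} M.~Bischoff, \emph{The rank of $G$-crossed braided extensions of modular tensor categories}, arXiv:1807.06131.
\bibitem{LKW} T.~Lan, L.~Kong and X.-G.~Wen, \emph{Modular extensions of unitary braided fusion categories and 2+1D topological/SPT orders with symmetries}, arXiv:1602.05936.
\bibitem{Kitaev} A.~Kitaev, \emph{Anyons in an exactly solved model and beyond}, arXiv:cond-mat/0506438.
\bibitem{sixteen} P.~Bruillard, C.~Galindo, T.~Hagge, S.-H.~Ng, J.~Plavnik, E.~Rowell and Z.~Wang, \emph{Fermionic modular categories and the 16-fold way}, arXiv:1603.09294.
\bibitem{DW} R.~Dijkgraaf and E.~Witten, \emph{Topological gauge theories and group cohomology}, Commun.\ Math.\ Phys.\ 129 (1990) 393.
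\bibitem{dWP} M.~de Wild Propitius, \emph{Topological interactions in broken gauge theories}, arXiv:hep-th/9511195.
\bibitem{DS} J.~Draisma and R.~Shaw, \emph{Singular lines of trilinear forms}, arXiv:0909.5676.
\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Fusion categories and homotopy theory}, arXiv:0909.3140.
\bibitem{CGPW} S.~X.~Cui, C.~Galindo, J.~Plavnik and Z.~Wang, \emph{On gauging symmetry of modular categories}, arXiv:1510.03475.
\bibitem{Woodward} L.~M.~Woodward, \emph{The classification of principal $PU_n$-bundles over a 4-complex}, J.\ London Math.\ Soc.\ 25 (1982) 513.
\bibitem{GKKS} D.~Gaiotto, A.~Kapustin, Z.~Komargodski and N.~Seiberg, \emph{Theta, time reversal, and temperature}, arXiv:1703.00501.
\end{thebibliography}

\end{document}
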